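# Second- and Third-Order Asymptotics for Gaussian Sensor Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dispersion of sending correlated Gaussian observations over a Gaussian multiple-access channel in two classical settings. The first is Gastpar's sensor network, which we treat in a matched form that allows unequal powers and observations with nonnegative partial correlations. The second is the bivariate problem of Lapidoth and Tinguely, up to their signal-to-noise threshold. Under per-codeword power constraints, the smallest distortion that can be guaranteed with probability $1-\varepsilon$ at blocklength $n$ is $D+\sqrt{V/n}\,\Phi^{-1}(1-\varepsilon)+O(1/n)$, with $D$ and $V$ explicit. In particular, there is no term of order $(\log n)/n$. Normalized uncoded transmission attains the expansion, and feedback does not change its first two terms. The converse attaches a likelihood ratio to each cut of the network. A martingale rounding procedure supplies weights under which all inner products between different sensors' codewords cancel, leaving an exact identity for the distortion of an arbitrary code.

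## I. Introduction

The transmission of correlated sources over a multiple-access channel (MAC) is the standard example of a network in which source coding and channel coding cannot be separated [1]. Its optimal performance is unknown in general, but two Gaussian instances have well-known solutions. Gastpar [2] considered identical sensors that observe a Gaussian source in independent noise and share a Gaussian MAC. He proved that the expected squared error is minimized when each sensor simply amplifies its observation. Lapidoth and Tinguely [3] proved the same for two sensors whose own observations are to be reproduced, provided the signal-to-noise ratio is below a threshold.

These theorems concern the mean of the distortion. At blocklength $n$, the distortion fluctuates on the scale $n^{-1/2}$, and the relevant limit is the smallest threshold $D^*(n,\varepsilon)$ that a code exceeds with probability at most $\varepsilon$. Optimality of the mean does not determine this quantile, since a code might accept a slightly larger mean in exchange for smaller fluctuations. We determine $D^*(n,\varepsilon)$ to within $O(1/n)$ for both problems and every $\varepsilon\in(0,1)$.

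### A. Related Work

For a single transmitter, the dispersion of joint source-channel coding was found by Wang, Ingber, and Kochman [4] for finite alphabets. Kostina and Verdú [5] obtained it in a generality that includes a Gaussian source over a Gaussian channel. Expressed in distortion, their remainder is $O((\log n)/n)$. They also showed that matched uncoded transmission attains the dispersion when there is no cost constraint. The dispersion of compressing a source observed in noise is given in [6].

For several transmitters, the converses in [2], [3] bound the correlation of the channel inputs by a maximal correlation argument. This limits the received power and reduces the network to a point-to-point link. Tian, Chen, Diggavi, and Shamai [7] extended the optimality of uncoded transmission to unequal sensors and vector sources under matching conditions. Feedback was studied by Gastpar [8] and by Lapidoth and Tinguely [9], who showed that it does not help below their threshold. All of these results are about expected distortion. As we explain in Section II-D, the reduction to a point-to-point link is false at second order.

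Exact second-order results have recently appeared for several networks. They include the sum-rate face of the Gaussian MAC [10], the Gaussian broadcast channel [11], the discrete Wyner–Ziv problem [12], and the Gaussian Gray–Wyner problem [13]. Each is a pure channel coding or pure source coding problem. We know of no earlier second-order converse for the networks of [2], [3].

### B. Main Contribution and Techniques

Our main result is a converse that matches normalized uncoded transmission up to $O(1/n)$. A variant gives the same dispersion with feedback.

The difficulty is that the received energy contains the inner products between different sensors' codewords. For an arbitrary code, their joint law with the source statistics is unknown. We eliminate them as follows. Each cut of the network gives a log-likelihood ratio whose channel part is a quadratic form in the codewords. We construct nonnegative weights under which these forms add up to a diagonal one, which the individual power constraints control. The cut containing all sensors receives positive weight, and this fixes the received energy whenever the distortion is near its optimum. The distortion can then be compared with a sum of independent variables whose law does not depend on the code.

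Several ingredients come from earlier work:

- The three cuts of the two-sensor network are used in [9], and changes of measure across a cut are used for strong converses in [14].
- The tilt of the source law follows the tilted-information converse of [5].
- The local estimate that removes the logarithmic term is modeled on [15, Lemma 47].
- The treatment of feedback uses a moment generating function identity of Fong and Tan [16].

### C. Notation

Logarithms are natural, $\Phi$ is the standard Gaussian distribution function, and $a^\pm=\max\{\pm a,0\}$. We write $[L]=\{1,\dots,L\}$, and $\mathbf 1$ for an all-ones vector. Norms and inner products are Euclidean. The constants $C,C_1$ may depend on fixed parameters but not on $n$ or the code, and $C$ may change from line to line.

## II. Problem Setting, Definitions and Main Result

### A. Network model

There are $L\ge2$ sensors. Sensor $k$ observes $U_k^n$. The observation vectors are i.i.d. copies of a zero-mean Gaussian vector $(U_1,\dots,U_L)$ with unit variances and positive definite correlation matrix $(\rho_{kl})$. The receiver observes

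$$Y_i=\sum_{k=1}^L X_{k,i}+Z_i,\qquad i=1,\dots,n,$$

where the $Z_i$ are i.i.d. $\mathcal N(0,1)$ and independent of the sources. Sensor $k$ has power $P_k>0$, into which any channel gain is absorbed.

**Assumption 1.** All $\rho_{kl}$ are positive, and the off-diagonal entries of the inverse of $(\rho_{kl})$ are nonpositive.

The second condition says that all partial correlations are nonnegative. The assumption holds for any two positively correlated sensors, for observations of one source in independent noises, and for positively correlated Gauss–Markov chains. It is in force throughout.

Let $\mathbf K$ be the matrix with entries $K_{kl}=\sqrt{P_kP_l}\,\rho_{kl}$, and define

$$c_k=\sum_l K_{kl},\qquad \Gamma=\sum_kc_k,\qquad q=1+\Gamma,$$

$$T=\frac1{\sqrt\Gamma}\sum_k\sqrt{P_k}\,U_k,\qquad \tau_k=\mathbb E[U_kT]=\frac{c_k}{\sqrt{\Gamma P_k}}.$$

Thus $T$ has unit variance, and uncoded transmission delivers $\sqrt\Gamma\,T+Z$.

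**Problem A (remote source).** The receiver estimates $S=T+N$. Here $N\sim\mathcal N(0,\sigma^2)$, with $\sigma^2\ge0$, is i.i.d. over time and independent of the observations and the channel noise. The block distortion is $\mathsf d=\|S^n-\hat S^n\|^2$.

Up to scaling, this covers every jointly Gaussian source whose conditional mean given the observations is a nonzero multiple of $T$. It includes Gastpar's network at every power. More generally, suppose $U_k=\lambda_kS_0+\sqrt{1-\lambda_k^2}\,W_k$, with $0<\lambda_k<1$ and independent standard Gaussians $S_0,W_1,\dots,W_L$. Then estimating $S_0$ is an instance of Problem A whenever $\sqrt{P_k}$ is proportional to $\lambda_k/(1-\lambda_k^2)$.

**Problem B (bivariate source).** Here $L=2$, $\rho=\rho_{12}$, and

$$\sqrt{P_1P_2}\le\frac{\rho}{1-\rho^2}.\tag{1}$$

This is equivalent to the threshold condition of Lapidoth and Tinguely [9, Theorem 3.6]. The receiver estimates both observations, and

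$$\mathsf d=\sum_{k=1}^2\alpha_k\|U_k^n-\hat U_k^n\|^2,\qquad \alpha_k=P_k/c_k .$$

For equal powers the two weights are equal.

Both problems can be written in one form. In Problem B, let $R$ be a unit-variance linear combination of $U_1,U_2$ that is uncorrelated with $T$. Write $U_k=\tau_kT+r_kR$, and define $\hat T,\hat R$ by $\hat U_k=\tau_k\hat T+r_k\hat R$. Since $\alpha_k\tau_k=\sqrt{P_k/\Gamma}$, we have

$$\sum_k\alpha_k\tau_k^2=1,\qquad \sum_k\alpha_k\tau_kr_k=0,\qquad \mu:=\sum_k\alpha_kr_k^2=\alpha_1+\alpha_2-1.\tag{2}$$

Substitution gives $1/\mu=1+\Gamma\rho/((1-\rho^2)\sqrt{P_1P_2})$, so (1) says that $\mu q\le1$.

Set $N=0$ and $\sigma=0$ in Problem B. Set $\hat T=\hat S$, $\mu=0$ and $R=\hat R=0$ in Problem A. In both cases,

$$\mathsf d=\|N^n+T^n-\hat T^n\|^2+\mu\|R^n-\hat R^n\|^2,\qquad \kappa:=1-\mu q\ge0.\tag{3}$$

### B. Definitions and first-order limit

**Definition 1 (Code).** A length-$n$ code consists of encoders $X_k^n=f_k(U_k^n)$ and a decoder that is a function of $Y^n$. In a feedback code, $X_{k,i}=f_{k,i}(U_k^n,Y^{i-1})$. In both cases we require $\|X_k^n\|^2\le nP_k$ for every $k$ and all values of the arguments.

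Our converse bounds also apply to randomized codes, by conditioning on the randomness.

**Definition 2 (Optimal distortion threshold).** $D^*(n,\varepsilon)$ is the infimum of all $\delta$ for which some length-$n$ code satisfies $\Pr(\mathsf d>n\delta)\le\varepsilon$. The corresponding infimum over feedback codes is $D^*_{\rm fb}(n,\varepsilon)$.

Uncoded transmission with linear estimation has expected per-letter distortion

$$D=\sigma^2+\frac1q+\mu.\tag{4}$$

This is the scheme shown to be optimal under expected power constraints in [2], [3], [7]. Our proofs do not use those results. The dispersion will be

$$V=2\Big(\sigma^2+\frac1q\Big)^2+2\mu^2+\frac4{q^4}\sum_kc_k\big[\tau_k^2+\mu q^2(1-\tau_k^2)\big]+\frac2{q^4}\sum_{k,l}c_kc_l\rho_{kl}^2.\tag{5}$$

### C. Second-order inner bound

Consider the normalized uncoded scheme

$$X_k^n=\sqrt{nP_k}\,\frac{U_k^n}{\|U_k^n\|},\qquad \hat T^n=\frac{\sqrt\Gamma}{q}Y^n,\qquad \hat R^n=0.\tag{6}$$

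**Theorem 1 (Achievability).** For the scheme (6),

$$\sup_t\Big|\Pr\big(\mathsf d\le nD+t\sqrt{nV}\big)-\Phi(t)\Big|=O(n^{-1/2}).$$

*Proof.* We use the Berry–Esseen theorem for smooth functions [17]. Let $\bar\xi$ be the mean of $n$ i.i.d. copies of a random vector $\xi$ with finite third moments. Let $f$ be twice continuously differentiable near $\mathbb E\xi$, and suppose $v=\operatorname{Var}\langle\nabla f(\mathbb E\xi),\xi\rangle>0$. Then the distribution function of $\sqrt{n/v}\,(f(\bar\xi)-f(\mathbb E\xi))$ is uniformly within $O(n^{-1/2})$ of $\Phi$.

With $s_k=\|U_k^n\|^2/n$, the scheme gives

$$T^n-\hat T^n=T^n-\frac{\sqrt\Gamma}{q}\Big(Z^n+\sum_k\sqrt{P_k/s_k}\,U_k^n\Big).$$

So $\mathsf d/n$ is a smooth function of the empirical second moments of $(U_1,\dots,U_L,N,Z)$.

Put $E_0=(T-\sqrt\Gamma Z)/q$, which has variance $1/q$. If the normalizers $s_k$ are held at $1$, then $\mathsf d/n$ is the empirical mean of $(N+E_0)^2+\mu R^2$. At the mean, the derivative with respect to the normalizer $s_k$ is

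$$\frac{\sqrt{\Gamma P_k}}{q}\,\mathbb E[(N+E_0)U_k]=\frac{c_k}{q^2}.$$

The linearization of $\mathsf d/n$ is therefore the empirical mean of

$$\jmath=(N+E_0)^2+\mu R^2+\frac1{q^2}\sum_kc_k(U_k^2-1).\tag{7}$$

For centered jointly Gaussian variables, $\operatorname{Cov}(A^2,B^2)=2\operatorname{Cov}(A,B)^2$. This gives $\mathbb E\jmath=D$ and $\operatorname{Var}\jmath=V$. ∎

### D. Main result

**Theorem 2 (Converse).** Consider Problem A or Problem B.

(i) For every $b>0$ there is a constant $C$ such that every code without feedback satisfies

$$\Pr\big(\mathsf d\le nD+t\sqrt{nV}\big)\le\Phi(t)+\frac C{\sqrt n}\qquad\text{for all }|t|\le b.$$

(ii) For every real $t$, every sequence of feedback codes satisfies

$$\limsup_{n\to\infty}\Pr\big(\mathsf d\le nD+t\sqrt{nV}\big)\le\Phi(t).$$

Since $\Phi$ has a positive derivative, Theorems 1 and 2 combine as follows.

**Corollary 3 (Optimal expansion).** For every $\varepsilon\in(0,1)$,

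$$D^*(n,\varepsilon)=D+\sqrt{\frac Vn}\,\Phi^{-1}(1-\varepsilon)+O\Big(\frac1n\Big),$$

$$D^*_{\rm fb}(n,\varepsilon)=D+\sqrt{\frac Vn}\,\Phi^{-1}(1-\varepsilon)+o\Big(\frac1{\sqrt n}\Big).$$

In particular, the strong converse holds with and without feedback.

As an example, take Gastpar's network with a unit-variance source, common power $P$, and correlation $\rho$ between observations. Put $m=1+(L-1)\rho$ and $\beta=L\rho/m$, so that $\Gamma=LPm$. After rescaling to the units of the source, the two coefficients are

$$D_{\rm G}=1-\beta+\frac\beta q,\qquad V_{\rm G}=2D_{\rm G}^2+\frac{\beta^2}{Lq^4}\Big[4\Gamma m+2\Gamma^2\big(1+(L-1)\rho^2\big)\Big].$$

Formula (5) also shows why the first-order reduction cannot be refined. Take Problem A with $\sigma=0$. By [5], a single terminal that observes $T$ and has per-codeword power $\Gamma$ has dispersion $2/q^2+(4\Gamma+2\Gamma^2)/q^4$. This is strictly larger than $V$, because $\tau_k<1$ and $\rho_{kl}<1$ for $k\ne l$. For $\varepsilon<1/2$, the network therefore outperforms the link that bounds it at first order. Its received energy can fluctuate, and it tends to be large when $\|T^n\|$ is large.

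## III. Proof of Theorem 2

The proof has four stages. First, Subsection III-A constructs the weights on the cuts. Second, Subsections III-B and III-C attach likelihood ratios to the cuts and add them to obtain an identity for $\mathsf d$. Third, Subsections III-D and III-E control the terms of this identity that still depend on the code. Finally, Subsection III-F compares $\mathsf d$ with a sum of independent variables.

Feedback is allowed until Subsection III-F. We assume $n\ge3$ and omit the superscript $n$ from blocks. We write

$$U=(U_1,\dots,U_L),\qquad X=\sum_kX_k,\qquad e=T-\hat T,\qquad \zeta=\|R\|^2-\|R-\hat R\|^2 .$$

Then $\zeta=0$ in Problem A, and (3) becomes

$$\mathsf d=\|N\|^2+2\langle N,e\rangle+\|e\|^2+\mu\|R\|^2-\mu\zeta.\tag{8}$$

### A. Balanced weights on the cuts

A *cut* is a nonempty set $A\subseteq[L]$. Define $v^A\in\mathbb R^L$ by

$$v_k^A=1\quad(k\in A),\qquad (\mathbf Kv^A)_k=0\quad(k\notin A).\tag{9}$$

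By the normal equations,

$$\sum_kv_k^A\sqrt{P_k}\,U_k=\sqrt\Gamma\,\big(T-\mathbb E[T\mid U_{A^c}]\big).\tag{10}$$

The per-letter variance of this residual is $(v^A)^\top\mathbf K\mathbf 1$. Put $q_A=1+(v^A)^\top\mathbf K\mathbf 1$, so that $q_{[L]}=q$.

**Proposition 4 (Balanced weights).** There are weights $w_A\ge0$, with $w_{[L]}>0$, such that

$$\sum_Aw_A=L,\qquad \sum_Aw_Av^A=\mathbf 1,\qquad \sum_Aw_Av^A(v^A)^\top=\operatorname{diag}(c_k/P_k).\tag{11}$$

Consequently, $\sum_Aw_Aq_A=L+\Gamma$.

*Proof.* *Monotonicity.* Let $J=\mathbf K^{-1}$, whose off-diagonal entries are nonpositive. Call distinct indices $k,l$ neighbors if $J_{kl}\ne0$. This graph is connected because $\mathbf K$ has no zero entries. Solving (9) gives

$$v_l^A=\sum_{k\in A}J_{lk}h_k^A\quad(l\notin A),\qquad h^A=(J_{AA})^{-1}\mathbf 1.$$

Write $J=\lambda I-M$, where $\lambda$ is the largest eigenvalue of $J$. Then $M$ has nonnegative entries and eigenvalues in $[0,\lambda)$, so

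$$(J_{AA})^{-1}=\sum_{i\ge0}\lambda^{-i-1}(M_{AA})^i.$$

Hence $h_k^A$ is positive and nondecreasing in $A$. It follows that

$$v_l^{A'}\le v_l^A\le0\qquad\text{for }A\subseteq A',\ l\notin A'.\tag{12}$$

Moreover, for $l\notin A$, we have $v_l^A<0$ exactly when $l$ has a neighbor in $A$.

*Rounding.* Fix $j\in[L]$. Start with $A=\{j\}$ and with $v$ equal to the $j$th unit vector. We maintain the conditions

$$v_k=1\quad(k\in A),\qquad v_l^A\le v_l\le0\quad(l\notin A).$$

In one round, independently for each $l\notin A$, replace $v_l$ by a random element of $\{v_l^A,1\}$ whose mean is $v_l$. If no coordinate receives the value $1$, stop. Otherwise add the coordinates that did to $A$ and repeat.

By (12), the conditions are preserved. The procedure stops within $L$ rounds at a random cut $A_j$, and at that time $v=v^{A_j}$.

Each round preserves the conditional mean of every $v_k$. By independence, it also preserves the conditional mean of $v_kv_l$ for $k\ne l$. Thus $\mathbb Ev^{A_j}$ is the $j$th unit vector, and $\mathbb E[v_k^{A_j}v_l^{A_j}]=0$ for $k\ne l$. Set

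$$w_A=\sum_j\Pr(A_j=A).$$

The first two identities in (11) hold, and the matrix in the third is diagonal. To find its entries, note that $(1-v_k^A)(\mathbf Kv^A)_k=0$ for every $A$ and $k$. Summing with weights $w_A$ gives $c_k=P_k\sum_Aw_A(v_k^A)^2$.

*Positivity.* A coordinate stays at $0$ while it has no neighbor in $A$. In the first round in which it has one, it moves to $1$ with positive probability. Hence, with positive probability, round $i$ adds exactly the vertices at distance $i$ from $j$, for every $i$. By connectivity, $w_{[L]}>0$. ∎

For $L=2$ we have $v^{\{1\}}=(1,1-1/\alpha_2)$ and $v^{\{2\}}=(1-1/\alpha_1,1)$. So (11) forces

$$w_{\{1\}}=\alpha_2,\qquad w_{\{2\}}=\alpha_1,\qquad w_{\{1,2\}}=1-\mu.\tag{13}$$

### B. A likelihood ratio for each cut

Let $\mathbb P$ be the law of $(U,N,Y)$ induced by the code. For a cut $A$ and $\theta\in\{0,1\}$, define another law $\mathbb Q_{A,\theta}$ in three steps.

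1. Draw $(U_{A^c},N)$ from its true law.
2. For $i=1,\dots,n$, draw $Y_i$ from the Gaussian law with variance $q_A$ and mean $\sum_{k\notin A}(1-v_k^A)f_{k,i}(U_k,Y^{i-1})$.
3. Compute $\hat T,\hat R$ from $Y$. Draw $U_A$ from the density proportional to
$$p(u_A\mid U_{A^c})\exp\Big(q\langle\hat T,T\rangle-\frac\Gamma2\|T\|^2+\theta\langle\hat R,R\rangle\Big),$$
where $p$ is the conditional source density.

The laws $\mathbb P$ and $\mathbb Q_{A,\theta}$ are equivalent. Put

$$\gamma_{A,\theta}=\log\frac{d\mathbb Q_{A,\theta}}{d\mathbb P},\qquad \gamma^*=\max_{A,\theta}\gamma_{A,\theta}^+ .$$

Since $\mathbb E\exp(\gamma_{A,\theta})=1$, Markov's inequality gives

$$\Pr(\gamma^*>a)\le2^{L+1}\exp(-a),\qquad a\ge0.\tag{14}$$

For $\mathbf x=(x_1,\dots,x_L)$ and $z$, with all $x_k$ and $z$ in $\mathbb R^n$, define

$$F_A(\mathbf x,z)=\frac1{q_A}\Big\|z+\sum_kv_k^Ax_k\Big\|^2-\|z\|^2 .$$

**Lemma 5 (Cut likelihood ratios).** Let $\mathbf X=(X_k)_k$, $\mathbf X^\circ=(\sqrt{P_k}\,U_k)_k$, and $\hat Z=(T-qe)/\sqrt\Gamma$. Then

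$$2\gamma_{A,0}=F_A(\mathbf X^\circ,\hat Z)-F_A(\mathbf X,Z),\tag{15}$$

$$2\gamma_{[L],\theta}=\|T\|^2-q\|e\|^2+\|Z\|^2-\|Y\|^2/q+\theta\zeta,\tag{16}$$

$$2\sum_Aw_Aq_A(\gamma_{A,1}-\gamma_{A,0})=\big(q^2\mu+(1+q)\kappa\big)\zeta.\tag{17}$$

*Proof.* In step 2, the output minus its prescribed mean is $Z+\sum_kv_k^AX_k$. The logarithm of the ratio of this density to the true channel density is therefore

$$-\tfrac n2\log q_A-\tfrac12F_A(\mathbf X,Z).$$

Put $\hat Y=q\hat T/\sqrt\Gamma$, so that $\hat Z=\hat Y-\sqrt\Gamma\,T$. For $\theta=0$, the tilting factor in step 3 is proportional, as a function of $u_A$, to the standard Gaussian density at $\hat Z$. The integral of this density against $p(u_A\mid U_{A^c})$ is the density of $\mathcal N(\sqrt\Gamma\,\mathbb E[T\mid U_{A^c}],q_AI)$ at $\hat Y$. By (10), step 3 contributes

$$\tfrac n2\log q_A+\tfrac12F_A(\mathbf X^\circ,\hat Z).$$

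This proves (15). Also,

$$F_{[L]}(\mathbf X^\circ,\hat Z)=\frac{q\|T-e\|^2-\|T-qe\|^2}{\Gamma}=\|T\|^2-q\|e\|^2,$$

which gives (16) for $\theta=0$. Nothing more is needed in Problem A.

Consider Problem B. Under $\mathbb Q_{A,0}$ and given $(U_{A^c},Y)$, the block $R$ has a law $\mathcal N(m_A,s_AI)$. The additional tilt gives

$$\gamma_{A,1}-\gamma_{A,0}=\langle\hat R,R-m_A\rangle-\tfrac12s_A\|\hat R\|^2 .$$

For $A=\{1,2\}$ we have $m_A=0$ and $s_A=1$. The difference is then $\zeta/2$, which completes (16).

For $A^c=\{l\}$, let $\xi=r_lT-\tau_lR$. Under $\mathbb P$ it is standard Gaussian and independent of $U_l$, and

$$T=\tau_lU_l+r_l\xi,\qquad R=r_lU_l-\tau_l\xi.$$

Under $\mathbb Q_{A,0}$, the conditional log-density of $\xi$ has Hessian $-(1+\Gamma r_l^2)I=-q_AI$. Its gradient is

$$-\xi+r_l(q\hat T-\Gamma T)=\tau_lR-qr_le.$$

This gradient equals $-q_A$ times the deviation of $\xi$ from its conditional mean. Hence $q_A(R-m_A)=\tau_l^2R-q\tau_lr_le$ and $q_As_A=\tau_l^2$, so

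$$2q_A(\gamma_{A,1}-\gamma_{A,0})=\tau_l^2\zeta-2q\tau_lr_l\langle\hat R,e\rangle .$$

By (2) and (13), the left side of (17) equals $(1+(1-\mu)q)\zeta$. This is the right side, since $\kappa=1-\mu q$. ∎

### C. An identity for the distortion

We now add the log-likelihood ratios with weights $w_Aq_A$. Let $\gamma_A=\gamma_{A,1}$ when $\zeta>0$, and $\gamma_A=\gamma_{A,0}$ otherwise. In either case $\gamma_A\le\gamma^*$.

**Proposition 6 (Distortion identity).** Every feedback code satisfies

$$\mathsf d=\Theta+\Delta-\frac2{q^2}\sum_Aw_Aq_A\gamma_A,\tag{18}$$

where

$$\Theta=\|N\|^2+2\langle N,e\rangle+\mu\|R\|^2+\frac1{q^2}\Big[\|T\|^2+\Gamma\|Z\|^2-2\langle X,Z\rangle+\sum_kc_k(\|U_k\|^2-n)\Big],$$

$$\Delta=\frac1{q^2}\sum_kc_k\Big(n-\frac{\|X_k\|^2}{P_k}\Big)+\frac{1+q}{q^2}\,\kappa\zeta^++\mu\zeta^- .$$

Every term of $\Delta$ is nonnegative. In particular,

$$\mathsf d\ge\Theta-C\gamma^*.\tag{19}$$

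*Proof.* By Proposition 4,

$$\sum_Aw_Aq_AF_A(\mathbf x,z)=\sum_k\frac{c_k}{P_k}\|x_k\|^2+2\Big\langle\sum_kx_k,z\Big\rangle-\Gamma\|z\|^2 .$$

The inner products $\langle x_k,x_l\rangle$ with $k\ne l$ have cancelled. At $(\mathbf X^\circ,\hat Z)$, the last two terms equal

$$\|T\|^2-\|T-\sqrt\Gamma\hat Z\|^2=\|T\|^2-q^2\|e\|^2.$$

So (15) and (17) give, for both values of $\theta$,

$$\begin{aligned}q^2\|e\|^2={}&\|T\|^2+\Gamma\|Z\|^2-2\langle X,Z\rangle+\sum_kc_k\Big(\|U_k\|^2-\frac{\|X_k\|^2}{P_k}\Big)\\&+\theta\big(q^2\mu+(1+q)\kappa\big)\zeta-2\sum_Aw_Aq_A\gamma_{A,\theta}.\end{aligned}\tag{20}$$

Both identities hold pointwise, so we may use $\theta=1$ exactly when $\zeta>0$. Substitution in (8) proves (18). The power constraints and $\kappa\ge0$ give the signs in $\Delta$. ∎

### D. The received energy on the success event

The variable $\Theta$ depends on the code only through $\langle X,Z\rangle$ and $\langle N,e\rangle$. To find their laws we need $\|X\|$ and $\|e\|$. Fix $|t|\le b$, and put

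$$s=nD+t\sqrt{nV},\qquad \mathcal S=\{\mathsf d\le s\}.$$

Let $G$ be the component of $N$ along $e$, or along the first coordinate axis if $e=0$. Then $\langle N,e\rangle=\|e\|G$. Since $N$ is isotropic and independent of $(U,Z)$, the pair $(G,\|N\|^2)$ is independent of $(U,Z)$, and $G\sim\mathcal N(0,\sigma^2)$. Define

$$\Lambda=1+|G|+\frac1{\sqrt n}\Big(|\langle X,Z\rangle|+\big|\|N\|^2-n\sigma^2\big|+\sum_W\big|\|W\|^2-n\big|\Big).$$

Here $W$ ranges over $T,Z,U_1,\dots,U_L$, and also over $R$ in Problem B. Each $Z_i$ is independent of $(U,Z^{i-1})$, which determines $X_i$. Therefore $\mathbb E\langle X,Z\rangle^2=\mathbb E\|X\|^2\le Cn$, and $\mathbb E\Lambda^2\le C$.

**Proposition 7 (Energy regularity).** On $\mathcal S\cap\{\Lambda\le\sqrt n\}$,

$$\big|\|X\|^2-n\Gamma\big|+\big|\|e\|^2-\mu\zeta^+-n/q\big|\le C(\Lambda\sqrt n+\gamma^*).$$

*Proof.* Put $B=\Lambda\sqrt n+\gamma^*$. In Problem A, $\|e\|\le\|N\|+\sqrt{\mathsf d}\le C\sqrt n$ on the stated event. In Problem B, $N=0$. In both cases,

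$$|\langle N,e\rangle|\le C\Lambda\sqrt n,\qquad |\Theta-nD|\le C\Lambda\sqrt n.$$

Together with $\mathsf d\le s$, identity (18) gives

$$|\mathsf d-nD|\le CB,\qquad \Delta+\sum_Aw_Aq_A\gamma_A^-\le CB.$$

Since $w_{[L]}>0$, each of $|\gamma_{[L]}|$, $\kappa\zeta^+$ and $\mu\zeta^-$ is at most $CB$. The bound for $\|e\|^2$ now follows from (8). By (16),

$$\frac{\|Y\|^2}{q}=\|T\|^2+\|Z\|^2-q\big(\|e\|^2-\mu\zeta^+\big)+\kappa\zeta^+-2\gamma_{[L]},$$

which is within $CB$ of $n$. Finally, $\|X\|^2=\|Y\|^2-2\langle X,Z\rangle-\|Z\|^2$ is within $CB$ of $n\Gamma$. ∎

### E. A local bound on the likelihood ratios

Using (14) in (19) would lose $O(\log n)$ in block distortion. However, $\gamma^*$ matters only when it is large compared with the margin $s-\mathsf d$. The next lemma shows that this is unlikely.

**Lemma 8 (Local bound).** For every $a>0$ there is a constant $C$ such that

$$\Pr\big(\mathsf d\le s,\ \gamma^*>a(s-\mathsf d)\big)\le C/\sqrt n .$$

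*Proof.* Fix $(A,\theta)$ and $k\in A$. Under $\mathbb Q_{A,\theta}$, condition on $N$, $Y$ and all $U_l$ with $l\ne k$. Then $U_k$ is Gaussian with covariance $\nu I$, where $\nu>0$ depends only on the model, $A$ and $k$.

As a function of $U_k$, the distortion has the form $a_k\|U_k-u\|^2+\text{const}$ for a fixed vector $u$. Here $a_k=P_k/\Gamma$ in Problem A and $a_k=\alpha_k$ in Problem B. So $\mathsf d/(a_k\nu)$ is, up to a shift, noncentral chi-square with $n$ degrees of freedom. Such a variable is the sum of a $\chi^2_{n-1}$ variable and an independent one. Hence $\mathsf d$ has density at most $C/\sqrt n$ under $\mathbb Q_{A,\theta}$.

A change of measure gives

$$\Pr\big(\mathsf d\le s,\ \gamma_{A,\theta}>a(s-\mathsf d)\big)\le\mathbb E_{\mathbb Q_{A,\theta}}\big[\exp(-a(s-\mathsf d));\ \mathsf d\le s\big]\le\frac C{a\sqrt n}.$$

A union bound over $(A,\theta)$ completes the proof. ∎

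### F. Completion of the proof

*Proof of Theorem 2(i).* Without feedback, $X$ is a function of $U$. Let $H$ be the component of $Z$ along $X$, or along the first coordinate axis if $X=0$. Then $\langle X,Z\rangle=\|X\|H$, and $U$, $(H,\|Z\|^2)$ and $(G,\|N\|^2)$ are independent.

Let $\Theta_0$ be obtained from $\Theta$ by the replacements

$$\langle X,Z\rangle\mapsto\sqrt{n\Gamma}\,H,\qquad \langle N,e\rangle\mapsto\sqrt{n/q}\,G.$$

By rotational invariance, $(H,\|Z\|^2)$ has the law of $(n^{-1/2}\sum_iZ_i,\sum_iZ_i^2)$, and likewise for $(G,\|N\|^2)$. So $\Theta_0$ is distributed as a sum of $n$ independent copies of the single-letter variable

$$N^2+\frac{2N}{\sqrt q}+\mu R^2+\frac1{q^2}\Big[T^2+\Gamma Z^2-2\sqrt\Gamma Z+\sum_kc_k(U_k^2-1)\Big].$$

This is the expansion of (7) with $NE_0$ replaced by $N/\sqrt q$ and $TZ$ replaced by $Z$. Before and after the replacement, these two terms are centered, have variances $\sigma^2/q$ and $1$, and are uncorrelated with each other and with all other terms. The mean and variance are therefore still $D$ and $V$. The Berry–Esseen theorem gives

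$$\Pr(\Theta_0\le s)\le\Phi(t)+C/\sqrt n.\tag{21}$$

Put $\Lambda_0=\Lambda+|H|$ and $\mathcal T=\{\Lambda_0\le n^{1/4}\}$. By Markov's inequality, $\Pr(\mathcal T^c)\le C/\sqrt n$. Recall that $\zeta=0$ in Problem A and $G=0$ in Problem B. On $\mathcal S\cap\mathcal T$, Proposition 7 yields

$$|\Theta-\Theta_0|\le C(|H|+|G|)\,\frac{\Lambda\sqrt n+\gamma^*}{\sqrt n}\le C(\Lambda_0^2+\gamma^*).$$

By (19), $\mathsf d\ge\Theta_0-C_1(\Lambda_0^2+\gamma^*)$ on this event. Hence either $\Theta_0\le s+C_1\Lambda_0^2$ or $\gamma^*>(s-\mathsf d)/C_1$. Lemma 8 then gives

$$\Pr(\mathcal S)\le\Pr(\Theta_0\le s)+\Pr\big(\mathcal T,\ s<\Theta_0\le s+C_1\Lambda_0^2\big)+C/\sqrt n.\tag{22}$$

It remains to bound the middle term. The variable $\Xi=\|Z\|^2-H^2$ is $\chi^2_{n-1}$ and independent of $\Omega=(U,H,G,\|N\|^2)$. Moreover, $\Theta_0-\Gamma\Xi/q^2$ is a function of $\Omega$.

Let $\Lambda_1$ be $\Lambda_0$ with $|\|Z\|^2-n|$ replaced by $H^2$. Then $\Lambda_1$ is a function of $\Omega$, $\mathbb E\Lambda_1^2\le C$, and

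$$\Lambda_0\le\Lambda_1+|\Xi-n|/\sqrt n.$$

On the event in the middle term, $|\Theta_0-nD|\le C\sqrt n$. Solving for $\Xi$ gives $|\Xi-n|\le C\Lambda_1\sqrt n$, and so $\Lambda_0\le C\Lambda_1$. Given $\Omega$, the density of $\Theta_0$ is at most $C/\sqrt n$. The middle term is therefore at most

$$\Pr\big(s<\Theta_0\le s+C\Lambda_1^2\big)\le C\,\mathbb E[\Lambda_1^2]/\sqrt n\le C/\sqrt n.$$

Together with (21) and (22), this proves part (i). ∎

*Proof of Theorem 2(ii).* With feedback, $\langle X,Z\rangle$ need not be Gaussian given $U$. We compare it with a martingale of fixed total variance.

Append an independent $Z_{n+1}\sim\mathcal N(0,1)$ and set $X_{n+1}=0$. Let $X_i'=X_i$ as long as the cumulative energy stays at most $n\Gamma$. Shrink the first letter that would exceed this level so that the level is met exactly, and set all later letters to zero. If the level has not been reached by time $n$, put the remaining energy in $X'_{n+1}$. Then $X_i'$ is a function of $(U,Z^{i-1})$, and

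$$\sum_{i=1}^{n+1}(X_i')^2=n\Gamma,\qquad \sum_{i=1}^{n+1}(X_i-X_i')^2\le\big|\|X\|^2-n\Gamma\big|.$$

By Proposition 7, (14) and $\mathbb E\Lambda^2\le C$, the last quantity is at most $n^{3/4}$ on $\mathcal S$, outside an event of probability $o(1)$. Stop the martingale $\sum_i(X_i-X_i')Z_i$ just before its accumulated conditional variance exceeds $n^{3/4}$. By Chebyshev's inequality, the stopped sum exceeds $n^{7/16}$ in absolute value with probability at most $n^{-1/8}$.

Let $\Theta'$ be obtained from $\Theta$ by the replacements

$$\langle X,Z\rangle\mapsto\sum_{i=1}^{n+1}X_i'Z_i,\qquad \|Z\|^2\mapsto\sum_{i=1}^{n+1}Z_i^2,\qquad \langle N,e\rangle\mapsto\sqrt{n/q}\,G.$$

The preceding estimate, Proposition 7, (14) and (19) show that for every $\eta>0$,

$$\Pr(\mathcal S)\le\Pr\big(\Theta'\le s+\eta\sqrt{nV}\big)+o(1).\tag{23}$$

We find the law of $\Theta'$ as in [16]. For real $x$ and $y>-1/2$, each factor

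$$\sqrt{1+2y}\,\exp\Big(xX_i'Z_i-yZ_i^2-\frac{x^2(X_i')^2}{2(1+2y)}\Big)$$

has conditional mean one given $(U,Z^{i-1})$. Since the total energy is fixed,

$$\mathbb E\Big[\exp\Big(x\sum_iX_i'Z_i-y\sum_iZ_i^2\Big)\,\Big|\,U\Big]=(1+2y)^{-(n+1)/2}\exp\Big(\frac{x^2n\Gamma}{2(1+2y)}\Big).$$

Thus the two sums are jointly independent of $U$, and they have the same joint law as for the constant input $X_i'=\sqrt{n\Gamma/(n+1)}$. The central limit theorem and the variance calculation in part (i) show that $(\Theta'-nD)/\sqrt{nV}$ converges in distribution to $\mathcal N(0,1)$.

By (23), $\limsup_n\Pr(\mathcal S)\le\Phi(t+\eta)$. Letting $\eta\downarrow0$ proves part (ii). ∎

## IV. Conclusion and Future Work

We have found the optimal distortion threshold to within $O(1/n)$ for matched Gaussian sensor networks satisfying Assumption 1, and for the bivariate problem up to the Lapidoth–Tinguely threshold. Without feedback, no code improves the block-distortion quantile of normalized uncoded transmission by more than a constant. Feedback leaves the dispersion unchanged.

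Several questions remain open. For feedback codes, our converse has remainder $o(n^{-1/2})$, and we do not know whether $O(1/n)$ holds. The matching conditions of [7] allow covariance structures and vector sources that we have not treated. Our sign condition on the partial correlations is used only in Proposition 4, so Problem A is settled for any covariance that admits the weights described there.

In Problem B we constrained a weighted sum of the two distortions. Two separate thresholds would lead to a second-order region, which we have not determined. Finally, our argument uses one channel use per source sample and a matched target. Without these conditions, the cuts need not be tight simultaneously.
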